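\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\claim}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\title{The Born Rule, There and Back Again}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Written in terms of a symmetric informationally complete measurement (a SIC), the Born Rule is a small modification of the Law of Total Probability. Fuchs asked what must be added to this modified law to recover quantum theory, and placed it in an infinite hierarchy of similar laws indexed by an integer $q$. The known answer for SICs postulates symmetry under the projective unitary group. This article gives an answer that postulates no symmetry and no transformations. Beyond assumptions already standard in the program, it asks only that each state have {\it some\/} measurement for which the Born Rule, followed by Bayes' rule from a flat prior, returns that state. Complex quantum state space follows, and so does the existence of a SIC. In the general hierarchy, the same postulate leaves only $q=0,1,2,4$ in dimensions four and higher. The main step is a theorem of convex geometry: a finite-dimensional self-dual cone for which every vector has an orthogonal spectral resolution of a fixed unit is the cone of squares of a Euclidean Jordan algebra. Earlier characterizations of this kind also assume symmetry, filters, or the absence of third-order interference.
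\end{abstract}

\maketitle

\section{A Surveyor's Check}

A surveyor who has carried an elevation from a benchmark to a distant stake does not go home. She carries it back again and sees whether she gets the number she started with. The check needs no map and no knowledge of the land between. This article applies a check of the same kind to the Born Rule.

The outward leg is the one laid out by Fuchs~\cite{Fuchs10}. A SIC in dimension $d$ is a set of $d^2$ rank-one projectors $\Pi_i$ with $\Tr\Pi_i\Pi_k=1/(d+1)$ for $i\ne k$. Regard the operators $H_i=\Pi_i/d$ as the outcomes of a reference measurement ``in the sky,'' and let $\{D_j\}$ be any measurement ``on the ground.'' With $P(H_i)=\Tr\rho H_i$ and $P(D_j|H_i)=\Tr\Pi_iD_j$, the Born probabilities are
\begin{equation}
Q(D_j)=\sum_{i=1}^{d^2}\Big[(d+1)P(H_i)-\frac1d\Big]P(D_j|H_i).
\label{ur}
\end{equation}
For $d$-outcome von Neumann measurements on the ground, this is the case $q=2$ of the hierarchy~\cite{Fuchs10,FS13}
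\begin{equation}
Q(D_j)=\Big(\frac{qd}{2}+1\Big)\sum_{i=1}^{n}P(H_i)P(D_j|H_i)-\frac q2,
\label{hier}
\end{equation}
where $n=d+\frac12qd(d-1)$ and $q=0,1,2,\ldots$

That direction is now well understood. SICs make the Born Rule as close as it can be to the Law of Total Probability~\cite{DFS20}, and Radchenko and Wheeler have announced a proof that they exist in every dimension~\cite{RW26}.\footnote{No proof in this article relies on that announcement.}

The harder question of Ref.~\cite{Fuchs10} runs the other way. If Eq.~(\ref{ur}) is an axiom about probabilities, what else is needed to reach Hilbert space? And which members of the hierarchy (\ref{hier}) have a theory behind them? We shall see that one return trip, by Bayes' rule, is enough to reach Hilbert space and to eliminate most of the hierarchy.

\section{Symmetry Is Not Needed}

Equation (\ref{ur}) alone cannot do the job, since rules of the same shape hold in a wide range of probabilistic theories~\cite{Weiss23}. Appleby, Fuchs, Stacey, and Zhu~\cite{AFSZ17} added further assumptions and arrived at the {\it qplexes}. These are the maximal sets of probability vectors on $d^2$ outcomes for which any two members, equal or not, obey
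\begin{equation}
\frac1{d(d+1)}\le P\cdot P'\le\frac2{d(d+1)}.
\label{fund}
\end{equation}
The image of quantum state space under a SIC is called a Hilbert qplex, and not every qplex is one. To single out the Hilbert qplexes, those authors require the symmetry group to contain a copy of the projective unitary group. This puts complex Hilbert space into the hypothesis, and they themselves call for a more basic path. Weiss~\cite{Weiss26} has recently given a different reconstruction, which aims at 3-designs in place of SICs and postulates a rule for multiplying observables together with a moment-matching condition.

Outside QBism, many reconstructions pass through the Euclidean Jordan algebras~\cite{JNW34,FK94}. They typically secure a spectral decomposition and a self-dual cone of states, and they use one further ingredient. For Araki~\cite{Araki80} and for Alfsen and Shultz~\cite{AS03}, it is filters that preserve purity. For Wilce~\cite{Wilce}, it is reversible filters, which make the cone homogeneous so that the Koecher--Vinberg theorem applies. Barnum, M\"uller, and Ududec~\cite{BMU14} use both a strong symmetry and the absence of third-order interference. Barnum and Hilgert~\cite{BH20} keep the symmetry and drop the interference condition, while Niestegge~\cite{Nie19} does the reverse. Niestegge has also studied spectral self-dual models with none of these additions, and proposed them as a possible extension of quantum theory~\cite{Nie23}.

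Theorem 2 below shows that in finite dimensions no further ingredient is needed. To my knowledge this is new, and it is what makes the return trip sufficient.

Several ideas used here come from elsewhere. Wilce has motivated spectrality by asking that each state admit a measurement that does not disturb it~\cite{Wilce}. Within quantum theory, Buscemi, Schindler, and \v{S}afr\'anek characterized the states that retrodiction recovers exactly~\cite{BSS23}, and the short argument opening Section~\ref{dim} is an analogue of their result.\footnote{A preprint of this month~\cite{Retro26} also proposes Bayesian retrodiction as a principle for quantum theory. I know it only from an excerpt, which sets up the Koecher--Vinberg theorem. I therefore cannot compare the hypotheses in detail, and I claim no priority for the idea of using retrodiction.} The plan of Section~\ref{spec}, which is to diagonalize curvatures and then compute a Laplacian, comes from the theory of isoparametric submanifolds~\cite{Cartan39,Munzner80,Terng85,Thor91}. That theory assumes smoothness, which we do not have, and none of its theorems is used.

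\section{The Round Trip -- The Born Rule as an Axiom}
\label{post}

Forget Hilbert space. The sky has $n\ge2$ outcomes. Fix a real number $\alpha\ge1$ and put $\beta=(\alpha-1)/n$. A {\it state\/} is a probability vector $P$ with entries $P(H_i)$. A {\it measurement\/} is a finite array of conditional probabilities $P(D_j|H_i)$ in which no outcome has probability zero for every $i$. The rule joining them is
\begin{equation}
Q(D_j)=\sum_{i=1}^n\big[\alpha P(H_i)-\beta\big]P(D_j|H_i).
\label{born}
\end{equation}
An agent who starts with a flat prior for the sky and learns $D_j$ arrives, by Bayes' rule, at the posterior $S_j$ with entries
\begin{equation}
S(H_i|D_j)=\frac{P(D_j|H_i)}{\sum_lP(D_j|H_l)}.
\label{bayes}
\end{equation}

A {\it theory\/} consists of a convex set $\cS$ of states that spans $\R^n$, together with a set $\cM$ of measurements. We consider four postulates.

\smallskip\noindent{\bf 1. Born Rule.} Equation (\ref{born}) gives $Q(D_j)\ge0$ for every state in $\cS$ and every measurement in $\cM$.

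\smallskip\noindent{\bf 2. Reciprocity.} The posteriors $S_j$ of every measurement in $\cM$ belong to $\cS$.

\smallskip\noindent{\bf 3. Round Trip.} For each $P\in\cS$ there is at least one measurement in $\cM$ for which
\begin{equation}
P(H_i)=\sum_jQ(D_j)\,S(H_i|D_j)\quad\mbox{for all }i.
\label{trip}
\end{equation}

\noindent{\bf 4. Fine-Grained Sky.} The $n$ vectors $b_k$ with entries $b_k(i)=(\delta_{ik}+\beta)/\alpha$ are extreme points of $\cS$.

\smallskip
Postulates 1, 2, and 4 are taken from Fuchs and Schack~\cite{FS13}. The vectors $b_k$ arise when the sky measurement is itself placed on the ground. Then $Q$ must equal $P$, which forces $P(D_k|H_i)=b_k(i)$, and the $b_k$ are the resulting posteriors.

Postulate 3 is the surveyor's check. The agent takes her beliefs to the ground by the Born Rule and brings them back by the ordinary Law of Total Probability. Most measurements lose something on the way. The postulate says that each state has one that loses nothing. It does not mention purity, certainty, orthogonality, or the number of outcomes.

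To state the result, we need some standard facts~\cite[Chaps.~III--V]{FK94}. A {\it Euclidean Jordan algebra\/} is a finite-dimensional real inner-product space with a commutative, unital, bilinear product satisfying
\[
x\circ(x^2\circ y)=x^2\circ(x\circ y),\qquad \ip{x\circ y}{z}=\ip{y}{x\circ z}.
\]
Its {\it positive\/} elements are its squares. They form a self-dual cone whose extreme rays are spanned by the primitive idempotents. Every element is a real combination of a {\it Jordan frame}, a set of orthogonal primitive idempotents summing to the unit. The algebra is an orthogonal direct sum of simple ideals.

On a simple algebra, the inner product is a multiple of $\Tr(x\circ y)$, where $\Tr$ equals 1 on primitive idempotents. If its Jordan frames have $d\ge2$ members (the {\it rank}), its dimension is $d+\frac12qd(d-1)$ for a positive integer $q$. The possibilities are the $d\times d$ Hermitian matrices over the reals, complexes, or quaternions ($q=1,2,4$), the $3\times3$ octonionic Hermitian matrices ($q=8$), and the spin factors ($d=2$, any $q$).

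By a SIC in such an algebra we mean a family of primitive idempotents, as many as its dimension, with
\begin{equation}
\Tr(\Pi_k\circ\Pi_l)=\frac{q}{qd+2}\qquad(k\ne l).
\label{sic}
\end{equation}

\claim{Theorem 1}{{\rm(a)} Under Postulates 1--3, $\cS$ is the full set of normalized positive elements of a Euclidean Jordan algebra. If $\alpha=1$, it is the whole probability simplex.

{\rm(b)} If also $\alpha>1$ and Postulate 4 holds, the algebra is simple, and its parameters satisfy
\begin{equation}
n=d+\tfrac12qd(d-1),\qquad\alpha=\tfrac12qd+1.
\label{param}
\end{equation}
It contains a SIC $\{\Pi_i\}$ such that
\begin{equation}
\begin{gathered}
P(H_i)=\frac dn\Tr(\rho\circ\Pi_i),\\
P(D_j|H_i)=\Tr(\Pi_i\circ D_j),\\
Q(D_j)=\Tr(\rho\circ D_j).
\end{gathered}
\label{dict}
\end{equation}
Here $\rho$ runs over all positive elements with $\Tr\rho=1$, and each measurement in $\cM$ is given by positive elements $D_j$ summing to the unit.

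{\rm(c)} Conversely, every SIC in a simple algebra of rank at least two gives, through Eqs.~{\rm(\ref{param})} and {\rm(\ref{dict})}, a theory satisfying all four postulates.

In particular, for $n=d^2$ and $\alpha=d+1$, which is Eq.~{\rm(\ref{ur})}, the state spaces allowed by the postulates are exactly the SIC images of the complex $d\times d$ density matrices.}

The proof is in Section~\ref{dim}. It rests on a piece of geometry, to which we turn first.

\section{The Essence of the Spectral Theorem}
\label{spec}

Let $V$ be a real inner-product space of finite dimension $n$, fix $u\ne0$ in $V$, and write $\tr x=\ip ux$. A {\it resolution\/} is a set of nonzero, pairwise orthogonal vectors whose sum is $u$.

\claim{Theorem 2}{Let $\cR$ be a family of resolutions, and let $K$ be the convex cone generated by all the vectors appearing in them. Suppose that

{\rm(A)} $\ip ef\ge0$ for any two of these vectors, and

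{\rm(B)} every $x\in V$ lies in the span of a resolution in $\cR$.

\noindent Then $V$, with its given inner product, is a Euclidean Jordan algebra with unit $u$ and cone of squares $K$.}

Conversely, the Jordan frames of any Euclidean Jordan algebra satisfy (A) and (B), so this is a characterization.

There is an obvious candidate for the square of $x=\sum_i\lambda_ie_i$, namely $\sum_i\lambda_i^2e_i$. The familiar difficulty is to show that it depends {\it quadratically\/} on $x$~\cite{AS03,Wilce}. We shall show that it is a gradient whose divergence is linear, and that will suffice. From analysis we need Rademacher's theorem, that Lipschitz maps are differentiable almost everywhere, and Weyl's lemma, that harmonic distributions are smooth. The case $n=1$ is trivial, so assume $n\ge2$.

\subsection{Functions of a vector}

By (A), $K$ is contained in its dual cone. Conversely, expand an element $x$ of the dual cone as in (B). Its coefficients $\ip x{e_i}/|e_i|^2$ are nonnegative, so $x\in K$. Thus $K$ is self-dual, and in particular closed.

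From now on, ``resolution'' means any resolution whose members lie in $K$. A combination $\sum_i\lambda_ie_i$ of a resolution lies in $K$ exactly when all $\lambda_i\ge0$. Define
\[
\cE=\{e:\ e\in K,\ u-e\in K,\ \ip e{u-e}=0\}.
\]
On $\cE$ we have $\tr e=|e|^2$, so $\cE$ is compact. A combination of a resolution lies in $\cE$ exactly when all its coefficients are 0 or 1.

Expanding in a resolution shows that $\tr x>0$ for nonzero $x\in K$. By compactness, there is an $r>0$ with $\tr x\ge r|x|$ on $K$. Hence
\begin{equation}
\tr e=|e|^2\ge r^2\qquad\mbox{for }0\ne e\in\cE,
\label{floor}
\end{equation}
and the coefficients of any $x$ obey $|\lambda_i|\le|x|/r$. The set $\Omega=\{\rho\in K:\tr\rho=1\}$ is compact. For $\rho\in\Omega$, the numbers $\ip{e_i}\rho$ form a probability distribution. The least and greatest coefficients of $x$ are therefore the minimum and maximum of $\ip x\cdot$ on $\Omega$, attained at the corresponding $e_i/\tr e_i$.

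Now take two expansions $x=\sum_i\lambda_ie_i$ and $y=\sum_j\mu_jf_j$, and put $c_{ij}=\ip{e_i}{f_j}\ge0$. Since $\sum_jc_{ij}=|e_i|^2$ and $\sum_ic_{ij}=|f_j|^2$,
\begin{equation}
|x-y|^2=\sum_{ij}c_{ij}(\lambda_i-\mu_j)^2.
\label{hw}
\end{equation}
(For matrices, this is the identity behind the Hoffman--Wielandt inequality~\cite{HW53}.) It has three consequences.

First, by Eq.~(\ref{floor}), each $\mu_j$ lies within $|x-y|/r$ of some $\lambda_i$. The set of coefficients of $x$ is thus independent of the expansion, and is Lipschitz in $x$ for the Hausdorff distance. We call the coefficients {\it eigenvalues}.

Second, for $\varphi:\R\to\R$ put $\varphi(x)=\sum_i\varphi(\lambda_i)e_i$. This too is independent of the expansion. Indeed, $x=y$ forces $c_{ij}=0$ whenever $\lambda_i\ne\mu_j$, and we may then apply Eq.~(\ref{hw}) to the coefficients $\varphi(\lambda_i)$ and $\varphi(\mu_j)$. The same comparison shows that $x\mapsto\varphi(x)$ is Lipschitz when $\varphi$ is. In particular, $x\mapsto x^2$ is locally Lipschitz. The indicator function of a single eigenvalue gives an element of $\cE$, which we call an {\it eigenprojection\/} of $x$.

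Third, the function $F(x)=\frac13\tr x^3$ satisfies
\begin{multline*}
F(y)-F(x)-\ip{x^2}{y-x}\\
=\tfrac13\sum_{ij}c_{ij}(\mu_j-\lambda_i)^2(\mu_j+2\lambda_i).
\end{multline*}
On bounded sets the right side is $O(|y-x|^2)$. Therefore
\begin{equation}
\nabla F(x)=x^2\qquad\mbox{for every }x\in V.
\label{grad}
\end{equation}

\subsection{Three subspaces}

For $e\in\cE$ define
\begin{gather*}
V_1(e)={\rm span}\{a\in K:\ip a{u-e}=0\},\\
V_0(e)=V_1(u-e),\qquad T(e)=\big(V_1(e)+V_0(e)\big)^\perp.
\end{gather*}
For a projection matrix $e$, these are the two diagonal blocks and the off-diagonal part.

\claim{Lemma 1}{$V_1(e)$ is orthogonal to $V_0(e)$. If $e\ne0$, every $y\in V_1(e)$ is a combination of nonzero, pairwise orthogonal elements of $K$ whose sum is $e$. In particular, $y+(|y|/r)e\in K$.}

{\it Proof.} Let $a,b\in K$ be orthogonal. Expand $a-b$ in a resolution and separate the positive and negative terms, so that $a-b=a'-b'$ with $a',b'\in K$ orthogonal. Then
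\[
|a-a'|^2=\ip{a-a'}{b-b'}=-\ip a{b'}-\ip{a'}b\le0.
\]
Thus $a=a'$ and $b=b'$ are combinations of disjoint parts of one resolution.

Take $b=u-e$. Since $b\in\cE$, it is the sum of its part of the resolution. The other members sum to $e$, and $a$ is a combination of them. Hence $Ce-a\in K$ for large $C$. If $g\in K$ is orthogonal to $e$, then $0\le\ip ag\le C\ip eg=0$, which proves the first claim.

Any $y\in V_1(e)$ is a difference of two such vectors $a$. So for large $C$, the vector $y+Ce$ lies in $K$ and is orthogonal to $u-e$. Applying the argument to $y+Ce$ gives the expansion of $y$. The last claim follows from the bound on coefficients.\done

Call $p\in\cE$ an {\it atom\/} if $V_1(p)$ is one-dimensional, so that $V_1(p)=\R p$. Call a resolution made of atoms a {\it frame}. By Lemma 1, any member of a resolution that is not an atom can be split. The pieces remain orthogonal to the other members, because inner products in $K$ are nonnegative. A resolution has at most $n$ members, so every vector can be expanded in a frame. Note also that a sum of two or more members of a resolution is never an atom.

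The next estimate takes the place of smoothness.

\claim{Lemma 2}{If $e\in\cE$ and $v\in T(e)$ is a unit vector, then
\begin{equation}
e+sv+\frac{2s^2}{r^2}\,u\in K\qquad\mbox{for all }s\in\R.
\label{para}
\end{equation}
Consequently, for every $a\in K$,
\begin{equation}
\ip av^2\le\frac8{r^2}\,\ip ae\,\tr a.
\label{disc}
\end{equation}}

{\it Proof.} Since $T(0)=T(u)=\{0\}$, we have $e\ne0,u$. Replacing $v$ by $-v$ if necessary, take $s>0$. Let $-m(s)$ be the least eigenvalue of $e+sv$, so that
\[
m(s)=\max_{\rho\in\Omega}\big(-\ip{e+sv}\rho\big).
\]
Choosing $\rho$ proportional to $u-e$ shows that $m(s)\ge0$. The maximum is attained at $\rho_s=f/\tr f$, where $f$ has coefficient $-m(s)$ in an expansion of $e+sv$.

Apply Eq.~(\ref{hw}) to $e+sv$ and $e=1\cdot e+0\cdot(u-e)$. Keeping one term gives $s^2\ge\ip fe\,(1+m(s))^2$, so
\begin{equation}
\ip e{\rho_s}\le s^2/r^2.
\label{small}
\end{equation}
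Every limit point of $\rho_s$ as $s\to0$ therefore lies in $V_0(e)$ and is orthogonal to $v$. Since $m(s)/s\le-\ip v{\rho_s}$, it follows that $m(s)/s\to0$.

Next, use $\rho_s$ as a trial point at $s/2$. This gives $m(s/2)\ge\frac12m(s)-\frac12\ip e{\rho_s}$, and so by Eq.~(\ref{small}),
\[
\frac{m(s)}s\le\frac{m(s/2)}{s/2}+\frac s{r^2}.
\]
Iterating and summing the geometric series yields $m(s)\le2s^2/r^2$, which is Eq.~(\ref{para}). The inner product of that vector with $a$ is a nonnegative quadratic in $s$, and its discriminant gives Eq.~(\ref{disc}).\done

\claim{Lemma 3}{The functions $\dim V_1(e)$, $\dim T(e)$, and $\tr e$ are locally constant on $\cE$.}

{\it Proof.} Let $e_\nu\to e$ in $\cE$. Pass to a subsequence along which $V_1(e_\nu)$, $V_0(e_\nu)$, and $T(e_\nu)$ have constant dimensions and converge to subspaces $W_1$, $W_0$, and $W$. These dimensions sum to $n$.

Suppose $y_\nu\in V_1(e_\nu)$ and $y_\nu\to y$. By Lemma 1, $y_\nu+(|y_\nu|/r)e_\nu$ lies in $K$ and is orthogonal to $u-e_\nu$. Passing to the limit gives $y\in V_1(e)$. Thus $W_1\subseteq V_1(e)$, and likewise $W_0\subseteq V_0(e)$.

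Equation (\ref{disc}), applied to $e_\nu$ and to $u-e_\nu$, shows that $W$ is orthogonal to every $a\in K$ with $\ip ae=0$ or $\ip a{u-e}=0$. Thus $W\subseteq T(e)$. The dimensions at $e$ also sum to $n$, so all three inclusions are equalities. As the original sequence was arbitrary, the dimensions are locally constant.

For the trace, observe that any $e,f\in\cE$ satisfy
\begin{equation}
\begin{aligned}
|e-f|^2&=\ip e{u-f}+\ip f{u-e},\\
\tr e-\tr f&=\ip e{u-f}-\ip f{u-e}.
\end{aligned}
\label{two}
\end{equation}
Hence $|\tr e-\tr f|\le|e-f|^2$, and the trace is constant along Lipschitz paths in $\cE$. Suppose $|e-f|<r/3$. For $0\le t\le1$, the eigenvalues of $x_t=e+t(f-e)$ lie within $1/3$ of $\{0,1\}$. Take a Lipschitz $\varphi$ equal to 0 below $1/3$ and to 1 above $2/3$. Then $\varphi(x_t)$ is a Lipschitz path in $\cE$ from $e$ to $f$.\done

In particular, the set $\cA$ of atoms is open and closed in $\cE$, and hence compact.

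\claim{Lemma 4}{Every locally constant function $\theta:\cA\to\R$ is the restriction of a linear functional on $V$.}

{\it Proof.} We first show that a nonempty set $B$, open and closed in $\cA$, is orthogonal to every atom $g\notin B$. Write $\hat p=p/\tr p$, and choose $p\in B$ to maximize $\ip g{\hat p}$. For $\epsilon>0$, expand $p+\epsilon g$ in a frame, and let $p_\epsilon$ be a member with the greatest coefficient. Then
\begin{equation}
\ip p{\hat p_\epsilon}+\epsilon\ip g{\hat p_\epsilon}\ge1+\epsilon\ip g{\hat p}.
\label{top}
\end{equation}
On $\Omega$ we have $\ip p\rho\le1$, with equality only if $\rho\in V_1(p)$, that is, only if $\rho=\hat p$. By Eq.~(\ref{top}) and compactness, $\hat p_\epsilon\to\hat p$ as $\epsilon\to0$. Hence $p_\epsilon=\hat p_\epsilon/|\hat p_\epsilon|^2\to p$.

For small $\epsilon$ we thus have $p_\epsilon\in B$, and so $\ip g{\hat p_\epsilon}\le\ip g{\hat p}$. Equation (\ref{top}) now forces $p_\epsilon=p$. It follows that $g$ lies in the span of a frame containing $p$. Being an atom, $g$ is a member of that frame, and $g\ne p$. So $\ip gp=0$, and by the choice of $p$, the atom $g$ is orthogonal to all of $B$.

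The function $\theta(p)/\tr p$ is locally constant on the compact set $\cA$. It takes finitely many values $\theta_a$, on open and closed sets $B_a$, whose spans are mutually orthogonal. Let $u_a$ be the orthogonal projection of $u$ onto the span of $B_a$. Then $\theta(p)=\ip{\sum_a\theta_au_a}{p}$ for every atom $p$.\done

\subsection{The derivative of the square}

Call $x$ {\it nondegenerate\/} if all its eigenprojections are atoms. Almost every $x$ is nondegenerate. To see this, suppose the eigenprojection for an eigenvalue $\lambda$ splits as $e'+e''$. Choose a rational $t>\lambda$ that is closer to $\lambda$ than to any other eigenvalue. The distance from $t$ to the spectrum of $y$ is a Lipschitz function of $y$. At $y=x+s(e'-e'')$ it equals $t-\lambda-|s|$ for small $s$, so it is not differentiable at $x$. By Rademacher's theorem, the degenerate vectors lie in a countable union of null sets.

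Let $x=\sum_{i=1}^k\lambda_ip_i$ be nondegenerate, with distinct $\lambda_i$. Here $k\ge2$, since $V_1(u)=V$. Choose Lipschitz functions $\varphi_i$ equal to 1 near $\lambda_i$ and to 0 near the other eigenvalues. For $y$ near $x$, the vectors $p_i(y)=\varphi_i(y)$ lie in $\cE$, sum to $u$, and are Lipschitz in $y$. By Lemma 3 they are atoms with constant traces $w_i$. Hence $y$ is nondegenerate, and
\begin{equation}
y=\sum_i\lambda_i(y)p_i(y),\qquad w_i\lambda_i(y)=\ip y{p_i(y)}.
\label{local}
\end{equation}
For $y$ and $y'$ near $x$, this gives
\begin{multline*}
w_i\big(\lambda_i(y')-\lambda_i(y)\big)=\ip{y'-y}{p_i(y')}\\
+\sum_{j\ne i}\big(\lambda_j(y)-\lambda_i(y)\big)\ip{p_j(y)}{p_i(y')}.
\end{multline*}
The inner products in the last sum are nonnegative, and by Eq.~(\ref{two}) they total at most $|p_i(y')-p_i(y)|^2=O(|y'-y|^2)$. Therefore
\begin{equation}
\nabla\lambda_i(y)=p_i(y)/w_i.
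\label{hf}
\end{equation}

Call $x$ {\it good\/} if it is nondegenerate and all the maps $p_i(\cdot)$ are differentiable at $x$. Almost every $x$ is good. At a good point, the derivative $A_i$ of $p_i(\cdot)$ is a symmetric operator, because by Eq.~(\ref{hf}) it is the derivative of a gradient.

\claim{Lemma 5}{Let $x$ be good, with frame $p_1,\ldots,p_k$. Let $L_i$ be the orthogonal projection onto $\R p_i$ plus half the orthogonal projection onto $T(p_i)$. Then the $L_i$ commute. At every $z=\sum_i\mu_ip_i$ with distinct $\mu_i$, the squaring map is differentiable with derivative $2\sum_i\mu_iL_i$.}

{\it Proof.} Put $t_i=\mu_i-\lambda_i$. The $\mu_i$ need not be in the same order as the $\lambda_i$. The map
\[
\Psi(y)=y+\sum_it_i\,p_i(y)
\]
sends $x$ to $z$, shifts eigenvalues, and leaves frames unchanged. The same construction at $z$, with $-t_i$ in place of $t_i$, gives its inverse. So $\Psi$ is a bi-Lipschitz map from a neighborhood of $x$ onto a neighborhood of $z$. Its derivative at $x$,
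\[
M=I+\sum_it_iA_i,
\]
is therefore invertible, and $\Psi^{-1}$ is differentiable at $z$ with derivative $M^{-1}$. The frame near $z$ is $p_i(\Psi^{-1}(\cdot))$. Hence $z$ is good, and the derivatives of its frame are $A_iM^{-1}$.

These derivatives must be symmetric, so each $A_i$ commutes with $M$. Taking $t$ small and along each coordinate axis shows that the $A_i$ commute with one another.

Moving $x$ slightly along $p_j$ does not change its frame, so $A_ip_j=0$. The orthogonal complement $N$ of the frame thus has an orthonormal basis of common eigenvectors. Let $v$ be one of them, with $A_iv=\kappa_iv$. Differentiating the first equation of (\ref{local}) along $v$, and using Eq.~(\ref{hf}), gives $\sum_i\lambda_i\kappa_i=1$. Consequently
\[
Mv=\Big(\sum_i\mu_i\kappa_i\Big)v.
\]
But $M$ is invertible for {\it every\/} choice of distinct $\mu_i$. The hyperplane $\sum_i\mu_i\kappa_i=0$ is therefore covered by the finitely many hyperplanes $\mu_i=\mu_j$, and must be one of them. For that pair, $\kappa_i=-\kappa_j=1/(\lambda_i-\lambda_j)$, and all other $\kappa_l$ vanish.

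Grouping the eigenvectors by their pairs gives an orthogonal decomposition $N=\bigoplus_{i<j}V_{ij}$. Write $V_{ji}=V_{ij}$, and let $\pi_{ij}$ be the orthogonal projection onto this space. The derivative of $p_i$ at $z$ is
\begin{equation}
A_iM^{-1}=\sum_{j\ne i}\frac{\pi_{ij}}{\mu_i-\mu_j}.
\label{pert}
\end{equation}
Let $\pi_i$ be the orthogonal projection onto $\R p_i$. By Eqs.~(\ref{hf}) and (\ref{pert}), the derivative of $y^2=\sum_i\lambda_i(y)^2p_i(y)$ at $z$ is
\[
2\sum_i\mu_i\pi_i+\sum_{i<j}(\mu_i+\mu_j)\pi_{ij}
=2\sum_i\mu_i\Big(\pi_i+\tfrac12\sum_{j\ne i}\pi_{ij}\Big).
\]
The operators in parentheses commute. It remains to show that $N_i=\bigoplus_{j\ne i}V_{ij}$, which is the range of $A_i$, equals $T(p_i)$.

If $a\in K$ is orthogonal to $p_i$ or to $u-p_i$, the function $\ip a{p_i(y)}$ has an extremum at $y=x$. So $a$ is orthogonal to the range of $A_i$. This proves $N_i\subseteq T(p_i)$.

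Suppose some unit vector $v\in T(p_i)$ were orthogonal to $N_i$. Choose $\mu_i=0$ and all the other $\mu_j$ positive and distinct. Near $z$, the function $\lambda_i$ is then the least eigenvalue. Equations (\ref{hf}) and (\ref{pert}) give
\begin{equation}
\lambda_i(z+\tau v)=o(\tau^2).
\label{flat}
\end{equation}
On the other hand, $a_s=p_i+sv+(2s^2/r^2)u$ lies in $K$ by Lemma 2. The vector $v$ is orthogonal to $z$, $u$, and $p_i$, and $\ip z{p_i}=0$, so
\[
\ip{z+\tau v}{a_s}=\tau s+\frac{2s^2}{r^2}\tr z.
\]
At $s=-\tau r^2/(4\tr z)$, this equals $-\tau^2r^2/(8\tr z)$. Since $\tr a_s\to w_i$ as $\tau\to0$, the least eigenvalue of $z+\tau v$ is at most $-c\tau^2$ for some $c>0$ and all small $\tau$. This contradicts Eq.~(\ref{flat}).\done

\subsection{The cubic}

We can now prove Theorem 2. By Lemma 5, the divergence of the squaring map at a good point $x=\sum_i\lambda_ip_i$ is
\[
\sum_i\lambda_i\big(2+\dim T(p_i)\big).
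\]
By Lemmas 3 and 4, there is a single linear functional $\ell$ with $\ell(p)=2+\dim T(p)$ for all atoms $p$. So the divergence equals $\ell(x)$ almost everywhere.

The squaring map is locally Lipschitz on all of $V$, degenerate vectors included. Its almost-everywhere derivative is therefore its distributional derivative. By Eq.~(\ref{grad}), $\Delta F=\ell$ in the sense of distributions, and so
\[
F(x)-\frac{\ell(x)\,|x|^2}{2n+4}
\]
is harmonic. By Weyl's lemma, $F$ is smooth, even at the origin. But $F(sx)=s^3F(x)$. Differentiating three times at $s=0$ shows that $F$ is a cubic form.

Thus $x^2=\nabla F(x)$ is quadratic in $x$, and
\[
x\circ y=\tfrac12\big[(x+y)^2-x^2-y^2\big]
\]
is commutative and bilinear, with $x\circ x=x^2$. The form $\ip{x\circ y}z$ is half the third derivative of $F$, so it is symmetric in all three arguments. The identity $(x+u)^2=x^2+2x+u$ shows that $u$ is the unit.

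Write $L(x)y=x\circ y$, so that the derivative of squaring at $x$ is $2L(x)$. If $x$ is good, Lemma 5 and linearity give $L(\sum_i\mu_ip_i)=\sum_i\mu_iL_i$ for all real $\mu_i$. Hence $L(x)$ commutes with $L(x^2)$. Good points are dense, so this holds for every $x$, and it is the Jordan identity. Finally, the squares are exactly the vectors with nonnegative eigenvalues, and these make up $K$.\done

\section{Dimension as a Consequence}
\label{dim}

Return to the setting of Section~\ref{post}, in which no number $d$ was assumed. We now prove Theorem 1.

{\it Part (a).} On $\R^n$ put $u=(1,\ldots,1)$ and
\begin{equation}
\ip xy=\alpha\sum_ix_iy_i-\beta\Big(\sum_ix_i\Big)\Big(\sum_iy_i\Big).
\label{form}
\end{equation}
The matrix of this form has eigenvalues $\alpha$ and $\alpha-n\beta=1$, so it is an inner product. Direct calculation gives
\begin{equation}
\tr x=\ip ux=\sum_ix_i,\qquad\ip{b_k}x=x_k.
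\label{coord}
\end{equation}
Given a measurement, let $D_j$ also denote the vector with entries $P(D_j|H_i)$, and put $t_j=\tr D_j>0$. Then $\sum_jD_j=u$ and $S_j=D_j/t_j$, and Eq.~(\ref{born}) reads $Q(D_j)=\ip P{D_j}$. Postulates 1 and 2 together give
\begin{equation}
\ip{D_j}{D'_k}=t_j\ip{S_j}{D'_k}\ge0
\label{pos}
\end{equation}
for outcomes of any two measurements in $\cM$.

Now fix $P\in\cS$ and a measurement that completes its round trip. Equation (\ref{trip}) says that $P=\sum_j\lambda_jD_j$ with $\lambda_j=Q(D_j)/t_j\ge0$. Put $G_{jk}=\ip{D_j}{D_k}\ge0$. Then
\[
\sum_kG_{jk}=t_j,\qquad\sum_kG_{jk}\lambda_k=Q(D_j)=t_j\lambda_j,
\]
and these imply
\[
\sum_{jk}G_{jk}(\lambda_j-\lambda_k)^2=0.
\]
So outcomes with different $\lambda_j$ are orthogonal. Merging the outcomes with equal $\lambda_j$ produces a resolution, of which $P$ is a nonnegative combination. Let $\cR$ be the family of resolutions obtained in this way. It satisfies (A) by Eq.~(\ref{pos}).

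For (B), consider the flat distribution $c=u/n$. For the same $P$ and the same measurement, $c=\sum_j(t_j/n)S_j$ with all weights positive, while $P=\sum_jQ(D_j)S_j$. By convexity, both $c$ and $c+\epsilon(c-P)$ lie in $\cS$ for small $\epsilon>0$. Since $P$ was arbitrary, any hyperplane supporting $\cS$ at $c$ contains all of $\cS$. As $\cS$ spans $\R^n$, it follows that $c$ is interior to $\cS$ within the hyperplane $\tr x=1$. Every vector is then a linear combination of $u$ and a single state, and (B) follows.

Theorem 2 now makes $\R^n$ a Euclidean Jordan algebra with cone of squares $K$. We have seen that $\cS\subseteq K$, and hence every $D_j=t_jS_j$ lies in $K$. Conversely, the generators of $K$ are nonnegative combinations of posteriors. By Postulate 2 and convexity, therefore,
\[
\cS=\{x\in K:\tr x=1\}.
\]
By Eq.~(\ref{coord}) and self-duality, each $b_k$ lies in $\cS$. When $\alpha=1$, the $b_k$ are the vertices of the simplex.

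{\it Part (b).} By Postulate 4, each $b_k$ is a multiple of a primitive idempotent, and so lies in a single simple ideal. For $k\ne l$ we have $\ip{b_k}{b_l}=\beta/\alpha>0$, so they all lie in the same one. They span $\R^n$ by Eq.~(\ref{coord}). The algebra is thus simple, of some rank $d\ge2$, and $n=d+\frac12qd(d-1)$.

Since $\ip uu=n$ and $\Tr u=d$, we have $\ip xy=(n/d)\Tr(x\circ y)$. Put $\rho=(n/d)P$ and $\Pi_k=(n/d)b_k$. Then $\Tr\rho=\Tr\Pi_k=1$, so $\Pi_k$ is a primitive idempotent. Equation (\ref{dict}) restates Eq.~(\ref{coord}) and the formula $Q(D_j)=\ip P{D_j}$. Moreover,
\begin{equation}
\Tr(\Pi_k\circ\Pi_l)=\frac nd\,b_k(l)=\frac{n(\delta_{kl}+\beta)}{d\alpha}.
\label{gram}
\end{equation}
Setting $k=l$ gives $n+\alpha-1=d\alpha$, so that
\begin{equation}
\alpha=\frac{n-1}{d-1}=\frac{qd}2+1.
\label{alpha}
\end{equation}
For $k\ne l$, Eq.~(\ref{gram}) then becomes Eq.~(\ref{sic}).

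If $n=d_0^2$ and $\alpha=d_0+1$, Eq.~(\ref{alpha}) forces $d=d_0$ and $q=2$. The algebra is that of the complex Hermitian matrices.

{\it Part (c).} Given a SIC, define $n$ and $\alpha$ by Eq.~(\ref{param}). Then Eq.~(\ref{gram}) holds. This Gram matrix is nonsingular, so the $\Pi_k$ form a basis. The linear map $x\mapsto\big(\Tr(\Pi_i\circ x)\big)_i$ sends the unit to $u$ and $\Pi_k$ to $(n/d)b_k$. Checking on the basis shows that it carries $(n/d)\Tr(x\circ y)$ to the form (\ref{form}).

Define $\cS$ and $\cM$ by the first two lines of Eq.~(\ref{dict}), using all $\rho$ and all finite families of nonzero positive $D_j$ summing to the unit. Then Eq.~(\ref{born}) gives the third line, which proves Postulate 1. The posterior $S_j$ corresponds to $D_j/\Tr D_j$, which proves Postulate 2. A Jordan frame diagonalizing $\rho$ completes its round trip. Finally, $b_k$ corresponds to the extreme state $\Pi_k$.\done

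So the dimension $d=1+(n-1)/\alpha$ is forced to be an integer, and the parameters of the hierarchy (\ref{hier}) are derived along with it. Far more is excluded than that equation alone would suggest. Apart from the classical rung $q=0$, a pair $(q,d)$ has a theory satisfying the postulates exactly when the corresponding algebra exists and contains a SIC. This leaves the following cases.

For $d=2$, every $q\ge1$ occurs. The state space is a ball of dimension $q+1$, and the SIC is an inscribed regular simplex.

For $d=3$, exactly $q=1,2,4,8$ occur. The real and complex SICs are long known. The quaternionic and octonionic ones, with 15 and 27 members, were shown to exist by Cohn, Kumar, and Minton~\cite{CKM16}.

For $d\ge4$, only $q=1,2,4$ can occur. The real case also requires $d+2$ to be the square of an odd integer~\cite{LS73}. The complex case occurs whenever an ordinary SIC exists. I know of no quaternionic example, and of no proof that there is none.

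\section{Quantum State Space from the Inside}

We can now recognize the Hilbert qplexes without mentioning a group. Given a qplex $\cS$, take $n=d^2$ and $\alpha=d+1$, and let $\cM$ consist of all measurements whose posteriors lie in $\cS$.

\claim{Corollary 1}{A qplex is a Hilbert qplex if and only if each of its states has a round trip. Moreover, for each $d$ and $\epsilon>0$ there is a $\delta>0$ with the following property. If each state of a qplex satisfies Eq.~{\rm(\ref{trip})} to within $\delta$ for some measurement, then the qplex is within Hausdorff distance $\epsilon$ of a Hilbert qplex.}

{\it Proof.} By maximality, a qplex is closed and convex. For any probability vector $P$ we have $b_k\cdot P\ge\beta/\alpha=1/d(d+1)$, while $b_k\cdot b_k=2/d(d+1)$. The Cauchy--Schwarz inequality and maximality then put $b_k$ in the qplex. It is extreme because it has the greatest length allowed. The lower bound in Eq.~(\ref{fund}) gives Postulate 1, and Postulate 2 holds by the choice of $\cM$. Theorem 1 gives the first claim.

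Suppose the second claim fails. Then there are qplexes $\cS_\nu$, with errors $\delta_\nu\to0$, none of which is within $\epsilon$ of a Hilbert qplex. By the Blaschke selection theorem, a subsequence converges to a compact convex set $\cS$. This set contains the $b_k$ and obeys Eq.~(\ref{fund}), so it satisfies Postulates 1, 2, and 4 as before.

A measurement amounts to a finitely supported probability measure $\gamma$ on the states with mean $c$, giving weight $t_j/n$ to $S_j$. Its round trip sends $P$ to
\[
n\int\ip PS\,S\;d\gamma(S).
\]
Given $P\in\cS$, choose $P_\nu\in\cS_\nu$ tending to $P$, and measures $\gamma_\nu$ that return $P_\nu$ to within $\delta_\nu$. A weak limit point of the $\gamma_\nu$ is supported on $\cS$, has mean $c$, and returns $P$ exactly. By Carath\'eodory's theorem, some finitely supported measure on $\cS$ has the same first and second moments. So $\cS$ satisfies Postulate 3 and is a Hilbert qplex, a contradiction.\done

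Theorem 2 also applies where no SIC is in sight. A finite-dimensional compact convex set of states is {\it spectral\/} if every state is a mixture of perfectly distinguishable pure states. Barnum and Hilgert~\cite{BH20} showed that such a set is a Jordan state space if, for every length, its symmetries act transitively on the lists of perfectly distinguishable pure states of that length. It is enough to ask this for lists of length two, a property called {\it bit symmetry}.

\claim{Corollary 2}{A spectral, bit-symmetric state space is the state space of a Euclidean Jordan algebra.}

{\it Proof.} M\"uller and Ududec~\cite{MU12} proved that a bit-symmetric state space has an inner product for which its cone is self-dual, pure states have unit length, and perfectly distinguishable pure states are orthogonal. Let $u$ represent the normalization functional, and put $d=|u|^2$. By self-duality, $u/d$ is an interior state.

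Suppose a state $\rho$ is a mixture of orthonormal pure states $p_1,\ldots,p_k$. Then $|\rho|^2\ge1/k$, and $|u-\sum_ip_i|^2=d-k\ge0$. Taking $\rho=u/d$ gives $k=d$, so $d$ is an integer. For all $\rho$ near $u/d$, the same inequalities force $k=d$, and hence $\sum_ip_i=u$. These resolutions satisfy (A). They satisfy (B) because every vector is a combination of $u$ and one such $\rho$. The cone $K$ of Theorem 2 is self-dual and lies inside the given self-dual cone, so the two are equal.\done

In the same way, Wilce's sharp spectral models with a conjugate~\cite{Wilce} and Niestegge's spectral models with symmetric transition probability~\cite{Nie23} come with self-dual cones and orthogonal spectral resolutions. In finite dimensions they satisfy (A) and (B), and so they are Jordan algebras with no assumption about filters or interference.

\section{The Future}

Three questions remain. The first is the quaternionic rung. The postulates exclude it for $d\ge4$ exactly if quaternionic SICs fail to exist there, and I have not proved that they do. It can be removed by the familiar demand that $n$ multiply when systems are combined~\cite{Hardy01}. For two systems with $d=2$, this reads $4+6q=(2+q)^2$ and leaves only $q=0$ and $q=2$. It would be better to manage with a single system.

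The second is quantitative. The $\delta$ of Corollary 1 comes from compactness, and no value for it is given. An explicit bound would tell an experimenter how nearly the round trips must close in order to certify a state space as nearly quantum.

The third is infinite dimension. The proof of Theorem 2 uses compactness and takes a Laplacian, and neither step carries over. Whether the theorem itself does, I do not know.

\begin{thebibliography}{99}

\bibitem{Fuchs10} C.~A. Fuchs, ``QBism, the Perimeter of Quantum Bayesianism,'' arXiv:1003.5209.

\bibitem{FS13} C.~A. Fuchs and R. Schack, ``Quantum-Bayesian coherence,'' Rev. Mod. Phys. {\bf 85}, 1693 (2013).

\bibitem{DFS20} J.~B. DeBrota, C.~A. Fuchs, and B.~C. Stacey, Phys. Rev. Research {\bf 2}, 013074 (2020); arXiv:1805.08721.

\bibitem{RW26} See D. Radchenko and C. Wheeler, ``Real quadratic fields and finite quantum dilogarithms I,'' arXiv:2609.21892, and the account of their existence proof in B. Varadarajan, arXiv:2612.04533.

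\bibitem{Weiss23} M.~B. Weiss, ``Depolarizing reference devices in generalized probabilistic theories,'' arXiv:2312.12790.

\bibitem{AFSZ17} M. Appleby, C.~A. Fuchs, B.~C. Stacey, and H. Zhu, ``Introducing the qplex: A novel arena for quantum theory,'' Eur. Phys. J. D {\bf 71}, 197 (2017); arXiv:1612.03234.

\bibitem{Weiss26} M.~B. Weiss, {\sl Redesigning Quantum Theory}, Ph.D. thesis, University of Massachusetts Boston (2026); arXiv:2609.03333.

\bibitem{JNW34} P. Jordan, J. von Neumann, and E. Wigner, Ann. Math. {\bf 35}, 29 (1934).

\bibitem{FK94} J. Faraut and A. Kor\'anyi, {\sl Analysis on Symmetric Cones\/} (Oxford University Press, 1994).

\bibitem{Araki80} H. Araki, ``On a characterization of the state space of quantum mechanics,'' Commun. Math. Phys. {\bf 75}, 1 (1980).

\bibitem{AS03} E.~M. Alfsen and F.~W. Shultz, {\sl Geometry of State Spaces of Operator Algebras\/} (Birkh\"auser, 2003).

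\bibitem{Wilce} A. Wilce, ``Conjugates, filters and quantum mechanics,'' arXiv:1206.2897; ``A royal road to quantum theory (or thereabouts),'' arXiv:1606.09306 and arXiv:1701.00664.

\bibitem{BMU14} H. Barnum, M.~P. M\"uller, and C. Ududec, New J. Phys. {\bf 16}, 123029 (2014); arXiv:1403.4147.

\bibitem{BH20} H. Barnum and J. Hilgert, J. Lie Theory {\bf 30}, 315 (2020); arXiv:1904.03753.

\bibitem{Nie19} G. Niestegge, ``A simple and quantum-mechanically motivated characterization of the formally real Jordan algebras,'' arXiv:1905.04189.

\bibitem{Nie23} G. Niestegge, ``Quantum transition probability in convex sets and self-dual cones,'' arXiv:2312.13213.

\bibitem{BSS23} F. Buscemi, J. Schindler, and D. \v{S}afr\'anek, New J. Phys. {\bf 25}, 053002 (2023).

\bibitem{Retro26} ``Bayesian retrodiction singles out quantum theory,'' arXiv:2612.22818.

\bibitem{Cartan39} \'E. Cartan, Math. Z. {\bf 45}, 335 (1939).

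\bibitem{Munzner80} H.~F. M\"unzner, Math. Ann. {\bf 251}, 57 (1980).

\bibitem{Terng85} C.-L. Terng, J. Differential Geom. {\bf 21}, 79 (1985).

\bibitem{Thor91} G. Thorbergsson, Ann. Math. {\bf 133}, 429 (1991).

\bibitem{HW53} A.~J. Hoffman and H.~W. Wielandt, Duke Math. J. {\bf 20}, 37 (1953).

\bibitem{CKM16} H. Cohn, A. Kumar, and G. Minton, ``Optimal simplices and codes in projective spaces,'' Geom. Topol. {\bf 20}, 1289 (2016).

\bibitem{LS73} P.~W.~H. Lemmens and J.~J. Seidel, ``Equiangular lines,'' J. Algebra {\bf 24}, 494 (1973).

\bibitem{MU12} M.~P. M\"uller and C. Ududec, Phys. Rev. Lett. {\bf 108}, 130401 (2012).

\bibitem{Hardy01} W.~K. Wootters, Found. Phys. {\bf 16}, 391 (1986); L. Hardy, ``Quantum theory from five reasonable axioms,'' arXiv:quant-ph/0101012.

\end{thebibliography}

\end{document}
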